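\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Bx}{\operatorname{Box}}

\begin{document}
\title{Pure $O$-sequences for series extensions of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley's $h$-vector conjecture is proved for all series extensions, with
series classes of arbitrary sizes, of three kinds of matroids:
(a)~sparse paving matroids that have a free element or have no
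$M(K_{2,3})$-minor, (b)~matroids with a basis of free elements, and
(c)~frame matroids that contain their frame. In case (a) the order ideals
are shellable, as conjectured by Chari. Hence at least $m_n^{1/4-o(1)}$ of
the $m_n$ matroids on $n$ elements satisfy both conjectures together with
all their series extensions. Stanley's conjecture is also shown to be
decidable in each bounded Cohen--Macaulay type.
\end{abstract}
\maketitle

\section*{Introduction}
Let $M$ be a matroid of rank $r$ and corank $d$ on the set $E$. Its
\emph{$h$-vector} is the coefficient sequence of
\[
h(M)=\sum_{I\text{ independent}}t^{|I|}(1-t)^{r-|I|},
\]
and the last nonzero entry is the \emph{type} of $M$. We identify monomials
with their exponent vectors. An \emph{order ideal} is a finite set
$\G\subset\NN^k$ that is closed under division, and it is \emph{pure} if its
maximal elements have the same degree. The coefficients of the generating
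function $\sum_{x\in\G}t^{|x|}$ then form a \emph{pure $O$-sequence}.

\begin{conjecture*}[Stanley \cite{St}]
For every matroid $M$ there is a pure order ideal with generating function
$h(M)$.
\end{conjecture*}

Chari \cite[Conjecture 3]{Ch} asks for more when $M$ has no coloops. The
order ideal should be \emph{shellable}: it should be a disjoint union of
intervals of $\NN^k$, each ending in an element of top degree, that can be
listed so that every initial union is an order ideal.

Stanley's conjecture is known for cographic matroids \cite{Me}, cotransversal
matroids \cite{Oh1}, positroids \cite{HLO}, paving matroids \cite{MNRV},
matroids of corank two \cite{DKK} and matroids of rank at most four
\cite{HSZ,KS}. Constantinescu, Kahle and Varbaro \cite{CKV} proved it for
truncations, for type at most five, and for matroids with at most $d+2$ series
classes. The most recent work rests on cycle systems \cite{CDMPY} and on Oh's
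relaxation of them \cite{Oh2}.

This paper concerns the behavior of the conjecture under subdivision. For a
vector $a\in\ZZ_{>0}^E$ of \emph{lengths}, the \emph{series extension} $M_a$
is obtained by replacing each element $e$ by $a_e$ elements in series. When
$M$ has no coloops, the corank and the type stay fixed while the rank grows
with the lengths. So the same few maximal monomials must account for an
arbitrarily long $h$-vector. The proofs for paving matroids and for
truncations do not apply to $M_a$, since neither class is closed under this
operation. The series-closed classes that we know from the literature, such as
cographic matroids, positroids and the class with at most $d+2$ series
classes, consist of representable matroids. Matroids with a cycle system are
even regular \cite{DHMOX}. For $n\ge12$ there are at most $2^{n^3/4}$
representable matroids on $n$ elements \cite{Ne}.

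We prove the conjecture for all series extensions of doubly exponentially
many matroids. We do not settle it in general, nor for all series extensions
of all sparse paving matroids. An element is called \emph{free} if it lies in
no nonspanning circuit.

\subsection*{Sorted layers}
In Section~\ref{sec:sparse} we prove the conjectures of Stanley and Chari for
every series extension of a sparse paving matroid that has a free element or
has no $M(K_{2,3})$-minor. We also prove them for every sparse paving matroid
provided the $r+2$ smallest lengths agree (Theorem~\ref{thm:sparse}). Sparse
paving matroids are conjectured to include almost all matroids \cite{MNWW},
and the first case alone covers a fixed power of the number of all matroids
(Corollary~\ref{cor:count}).

The order ideal is a stack of planar staircases. The staircases are those of
corank two \cite{DKK}, and the stacking follows \cite{CV} and the gluing lemma
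\cite[Lemma 2.1]{CKV}. Gluing requires a compatibility condition, which was
the obstacle in \cite{CKV}. The new point is that, once the elements are
sorted by length, this condition reduces to a comparison of two sequences of
partial sums.

\subsection*{Lengthening outside a spanning set}
In Section~\ref{sec:length} we fix a spanning set and give every other element
its own variable. For a basis, the resulting decomposition of $h(M)$ is due to
Klee and Samper \cite{KS}. It makes the lengths outside the spanning set
irrelevant. We deduce Stanley's conjecture for
\begin{itemize}
\item series extensions of paving matroids in which the lengths are constant
on one spanning union of circuits (Theorem~\ref{thm:paving});
\item all series extensions of matroids with a basis of free elements
(Theorem~\ref{thm:free});
\item all series extensions of frame matroids that contain their frame,
among them all Dowling geometries (Theorem~\ref{thm:frame}).
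\end{itemize}
The first result extends \cite{MNRV}, the second is a counterpart with lengths
of the truncation theorem of \cite{CKV}, and the third extends Kook's theorem
on coned graphs \cite{Ko} to biased graphs.

\subsection*{The search for a counterexample}
The search described in \cite{CKV} tests one $h$-vector at a time. In
Section~\ref{sec:search} we show that all series extensions of a matroid can
be tested at once. As a result, for each bound on the type the conjecture is
a finite problem (Theorem~\ref{thm:decide}).

\section{Sparse paving matroids}\label{sec:sparse}
We write $a(X)=\sum_{e\in X}a_e$ and $[k]_t=1+t+\dots+t^{k-1}$. A subset of
$M_a$ is independent if and only if the elements of $M$ all of whose copies it
contains are independent in $M$. Thus $M_a$ has corank $d$. Grouping the
independent sets of $M_a$ accordingly gives
\begin{equation}\label{eq:K}
(1-t)^d\,h(M_a)=\sum_{I}t^{a(I)}\prod_{e\notin I}(1-t^{a_e})
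=\sum_{X}t^{a(E\setminus X)}\prod_{e\in X}(1-t^{a_e}),
\end{equation}
where $I$ runs over the independent sets of $M$ and $X$ over the spanning sets
of the dual $M^*$.

Let $E=\{1,\dots,n\}$. For $i<j$ put $a(i,j]=a_{i+1}+\dots+a_j$ and
$a(i,j)=a(i,j]-a_j$. For $Y=\{y_1<\dots<y_k\}\subseteq E$ put $y_0=0$ and
\[
\Bx(Y)=\{x\in\NN^k:\ a(y_{s-1},y_s)\le x_s<a(y_{s-1},y_s]
\text{ for } s=1,\dots,k\}.
\]
A point $x\in\Bx(Y)$ determines $Y$, because $y_s$ is the least index with
$a(y_{s-1},y_s]>x_s$. So for fixed $k$ these boxes are disjoint. The
generating function of $\Bx(Y)$ is
\begin{equation}\label{eq:box}
t^{a(\{1,\dots,y_k\}\setminus Y)}\prod_{y\in Y}[a_y]_t .
\end{equation}
Sorting enters through the following lemma.

\begin{lemma}\label{lem:shift}
Assume $a_1\ge\dots\ge a_{y_k}$. Let $x\in\Bx(Y)$ with $x_s>0$, and let $x'$
arise from $x$ by lowering $x_s$ by one. Then $x'\in\Bx(Y)$, or
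$x'\in\Bx(Y')$ for a $k$-set $Y'$ that precedes $Y$ lexicographically and has
$y'_k<y_k$.
\end{lemma}
\begin{proof}
Suppose $x'\notin\Bx(Y)$. Then $x_s=a(y_{s-1},y_s)>0$, so $y_s-1>y_{s-1}$.
The first $s$ coordinates of $x'$ therefore determine the indices
$y_1,\dots,y_{s-1}$ and $y'_s=y_s-1$. Let $u>s$ and suppose that $y'_{u-1}$
has been found with $y'_{u-1}<y_{u-1}$. Put $\ell=y_u-y_{u-1}$. The lengths
decrease weakly, so
\[
a(y'_{u-1},\,y'_{u-1}+\ell]\ \ge\ a(y_{u-1},y_u]\ >\ x_u .
\]
Hence $y'_u$ exists and $y'_u\le y'_{u-1}+\ell<y_u$.
\end{proof}

The last two variables are treated separately.

\begin{definition}
A \emph{row} $R$ on $\{i,\dots,n\}$ is an ordered partition of this set into
blocks of one or two elements, called \emph{gaps}. Let $g_1,\dots,g_m$ be the
total lengths of the gaps, let $X_u=g_1+\dots+g_u$ with $X_0=0$, and let
$G=X_m$. The \emph{staircase} of $R$ is the order ideal
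\[
\St(R)=\{(p,q)\in\NN^2:\ p<X_u \text{ and } q<G-X_u
\text{ for some } 1\le u\le m-1\}.
\]
\end{definition}

The staircase is the disjoint union of the rectangles
\begin{equation}\label{eq:rect}
Q_u(R)=\{(p,q):\ X_{u-1}\le p<X_u,\ \ 0\le q<G-X_u\},\qquad 1\le u\le m-1.
\end{equation}
Therefore $(1-t)^2$ times its generating function equals
\begin{equation}\label{eq:stair}
\sum_{u=1}^{m-1}t^{X_{u-1}}(1-t^{g_u})(1-t^{G-X_u})
=\sum_{Z}t^{G-a(Z)}\prod_{e\in Z}(1-t^{a_e}).
\end{equation}
Here $Z$ runs over the subsets of $\{i,\dots,n\}$ that meet at least two gaps.
The equality follows by grouping the sets $Z$ by the first gap that they meet.

\begin{definition}\label{def:adm}
A row on $\{i,\dots,n\}$ is \emph{admissible of kind} A, B or C under the
following conditions.
\begin{itemize}
\item[(A)] We have $a_i\ge\dots\ge a_{n-1}$, the last gap contains $n$, and all
other gaps are singletons.
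\item[(B)] We have $a_i\ge\dots\ge a_n$, at most two gaps are pairs, the first
gap is a longest one, and the last gap is a longest one among the others.
\item[(C)] We have $a_i=\dots=a_n$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:nest}
Let $R$ and $R'$ be admissible rows of the same kind on $\{i,\dots,n\}$ and
$\{i',\dots,n\}$, where $i<i'$. Then $\St(R')\subseteq\St(R)$.
\end{lemma}
\begin{proof}
On each intermediate set there is an admissible row of that kind made of
singletons. So we may assume $i'=i+1$. Put $\alpha=a_i$, and use primes for
the data of $R'$. Then $G'=G-\alpha$.

Let $X'$ be a partial sum of $R'$ with $0<X'<G'$. It suffices to find $u$ with
$X'\le X_u\le X'+\alpha$. Indeed, then $0<X_u<G$ and $G'-X'\le G-X_u$, so the
corner of $\St(R')$ at $X'$ lies in $\St(R)$. If there is no such index, then
some gap of $R$ satisfies
\begin{equation}\label{eq:bad}
X_{u-1}<X'<X_u-\alpha ,
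\end{equation}
and in particular $g_u>\alpha$. We exclude this for each kind.

\emph{Kind} A. Only the last gap can be longer than $\alpha$, and
$g_m\le a_n+\alpha$. The last gap of $R'$ contains $n$. So
$X'\le G'-a_n\le G-g_m=X_{m-1}$, contrary to \eqref{eq:bad}.

\emph{Kind} B. A gap longer than $\alpha$ is a pair. There are at most two such
gaps, so $u=1$ or $u=m$. For a pair $\{j,l\}$ we have
\begin{equation}\label{eq:pair}
a_j+a_l-\alpha\le\min(a_j,a_l).
\end{equation}
Let $u=1$. One of the two elements of the first gap of $R$ belongs to $R'$. By
\eqref{eq:pair} its length is at least $g_1-\alpha$. The first gap of $R'$ is a
longest one, so $X'\ge g_1-\alpha$, contrary to \eqref{eq:bad}.

Let $u=m>1$. Then $g_1\ge g_m>\alpha$, so the first and last gaps of $R$ are
pairs. By \eqref{eq:pair} each of their four elements has length at least
$g_m-\alpha$. At least three of these belong to $R'$, where they meet at least
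two gaps. So the last gap of $R'$, being second longest, has length at least
$g_m-\alpha$. This gives $X'\le G'-(g_m-\alpha)=X_{m-1}$, contrary to
\eqref{eq:bad}.

\emph{Kind} C. All partial sums are multiples of $\alpha$, and
$g_u\le2\alpha$. The open interval in \eqref{eq:bad} contains no multiple
of~$\alpha$.
\end{proof}

A \emph{non-basis} of $M$ is a dependent set of size $r$. The matroid is
\emph{sparse paving} if any two non-bases share at most $r-2$ elements. The
non-bases of $M^*$ are the complements of those of $M$, so $M^*$ is then sparse
paving too.

\begin{theorem}\label{thm:sparse}
Let $M$ be a sparse paving matroid of rank $r\ge2$ and corank $d\ge2$, and let
$a\in\ZZ_{>0}^E$. Suppose that one of the following holds.
\begin{itemize}
\item[(A)] $M$ has a free element.
\item[(B)] $M$ has no minor isomorphic to $M(K_{2,3})$.
\item[(C)] The $r+2$ smallest entries of $a$ are equal.
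\end{itemize}
Then $h(M_a)$ is the generating function of a shellable pure order ideal.
\end{theorem}
\begin{proof}
In case (A) give the label $n$ to a free element and sort the others so that
$a_1\ge\dots\ge a_{n-1}$. In the other cases sort all elements in this way.

Let $Y\subseteq\{1,\dots,n-2\}$ have $d-2$ elements, and put $y=\max Y$, or
$y=0$ if $d=2$. Call $j,l>y$ \emph{paired} if $Y\cup\{j,l\}$ is a non-basis of
$M^*$. Since $M^*$ is sparse paving, these pairs are disjoint. Together with
the remaining singletons they partition $\{y+1,\dots,n\}$. The blocks can be
ordered to form an admissible row $R_Y$ of the corresponding kind, for the
following reasons.
\begin{itemize}
\item[(A)] The non-bases of $M$ are nonspanning circuits, so they avoid $n$.
Thus every non-basis of $M^*$ contains $n$, and so does every pair.
\item[(B)] Three pairs would give a restriction of $M^*/Y$ of rank two with
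three parallel classes of size two. This is the dual of $M(K_{2,3})$.
\item[(C)] The row has $n-y\le r+2$ elements.
\end{itemize}
Define
\[
\G=\bigsqcup_Y\ \Bx(Y)\times\St(R_Y)\ \subseteq\ \NN^{d}.
\]

We first compute the generating function. Write a set $X\subseteq E$ with
$|X|\ge d$ as $Y\sqcup Z$, where $Y$ consists of its $d-2$ smallest elements.
The set $Y$ is independent in $M^*$, since at most one extension of a
$(d-1)$-set is a non-basis. So $X$ spans $M^*$ if and only if $Y\cup\{j,l\}$ is
a basis for some $j,l\in Z$. This means that $Z$ meets at least two gaps of
$R_Y$. By \eqref{eq:K}, \eqref{eq:box} and \eqref{eq:stair}, the generating
function of $\G$ is $h(M_a)$.

Next partition $\G$ into the intervals $\Bx(Y)\times Q_u(R_Y)$, listed
lexicographically by $(Y,u)$. The top element of each has degree
\[
\sum_{s=1}^{d-2}\bigl(a(y_{s-1},y_s]-1\bigr)+(X_u-1)+(G-X_u-1)=a(E)-d .
\]
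Take a point $(x,p,q)$ of such an interval and lower one positive coordinate
by one. If that coordinate is $p$ or $q$, then by \eqref{eq:rect} the new point
lies in the same interval or in the one indexed by $(Y,u-1)$. Otherwise
Lemma~\ref{lem:shift} applies. Either $x'$ stays in $\Bx(Y)$, or
$x'\in\Bx(Y')$ with $Y'$ earlier than $Y$ and $\max Y'<\max Y$. In the second
case Lemma~\ref{lem:nest} gives $(p,q)\in\St(R_Y)\subseteq\St(R_{Y'})$, so the
new point lies in an earlier interval. Thus every initial union of intervals is
an order ideal. It follows that $\G$ is a pure order ideal and is shellable.
\end{proof}

\begin{example}
Let $M^*$ have rank three on five elements, with the single non-basis
$\{1,3,5\}$, and let $a=(2,2,1,1,3)$. The element $5$ is free in $M$. The three
rows are $(2\,|\,4\,|\,3,5)$, $(3\,|\,4\,|\,5)$ and $(4\,|\,5)$, with gap
lengths $(2,1,4)$, $(1,1,3)$ and $(1,3)$. The maximal monomials of $\G$ are
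\[
xyz^4,\quad xy^2z^3,\quad x^3z^3,\quad x^3yz^2,\quad x^4z^2,
\]
and $M_a$ has $h$-vector $(1,3,6,9,11,10,5)$.
\end{example}

Case (A) applies to the free extension of any sparse paving matroid, for
instance of the V\'amos matroid. Let $m_n$ be the number of matroids on
$\{1,\dots,n\}$.

\begin{corollary}\label{cor:count}
At least $m_n^{1/4-o(1)}$ matroids on $\{1,\dots,n\}$ have the property that
all their series extensions satisfy the conjectures of Stanley and Chari.
\end{corollary}
\begin{proof}
Let $r=\lfloor n/2\rfloor$. Following Graham and Sloane \cite{GS}, group the
$r$-subsets of $\{1,\dots,n-1\}$ by their sum modulo $n-1$. Two sets of one
group share at most $r-2$ elements, and some group has at least
\[
\frac1{n-1}\binom{n-1}{r}=\Bigl(\frac12+o(1)\Bigr)\frac1n\binom nr
\]
members. Every subfamily of this group is the set of non-bases of a sparse
paving matroid on $\{1,\dots,n\}$ in which $n$ is free.
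Theorem~\ref{thm:sparse} applies to each of them. Finally,
$\log_2m_n\le(2+o(1))\frac1n\binom nr$ by \cite{BPP}.
\end{proof}

\begin{remark}
The hypotheses of Theorem~\ref{thm:sparse} are needed only to obtain the nested
staircases of Lemma~\ref{lem:nest}. A row has two ends, and each end
accommodates one long gap. We do not know how to order the rows for arbitrary
lengths when they contain three or more pairs.
\end{remark}

\section{Lengthening outside a spanning set}\label{sec:length}
Let $C$ be a spanning set of $M$. Put $c=|C|-r$ and $D=E\setminus C$. For an
independent set $I\subseteq D$ let $M^I=(M/I)|C$, with the lengths inherited
from $a$. This matroid has rank $r-|I|$ and corank $c+|I|$. Splitting the
independent sets in \eqref{eq:K} along $D$ gives
\begin{equation}\label{eq:split}
h(M_a)=\sum_{I\subseteq D\text{ independent}}t^{a(I)}
\prod_{e\in D\setminus I}[a_e]_t\ \cdot\ h(M^I_a).
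\end{equation}
When $C$ is a basis and all lengths are one, this is the formula of Klee and
Samper \cite{KS}. The next lemma is a version with lengths of the way they
assemble order ideals from it.

\begin{lemma}\label{lem:length}
Suppose that for each independent $I\subseteq D$ there is an order ideal $\G_I$
in the variables $z_1,\dots,z_c$ and $x_e$ $(e\in I)$, with generating function
$h(M^I_a)$, such that the following hold.
\begin{itemize}
\item[(i)] For $e\in I$, each monomial of $\G_I$ not divisible by $x_e$ lies in
$\G_{I\setminus e}$.
\item[(ii)] Each maximal monomial of $\G_I$ has degree $a(C)-c-|I|$, or lies in
$\G_{I\cup e}$ for some $e\in D\setminus I$ with $I\cup e$ independent.
\end{itemize}
Then $h(M_a)$ is a pure $O$-sequence.
\end{lemma}
\begin{proof}
Let $\G$ consist of the monomials
\[
w\cdot\prod_{e\in I}x_e^{a_e}\prod_{e\in D\setminus I}x_e^{k_e},
\qquad w\in\G_I,\quad 0\le k_e<a_e .
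\]
Such a monomial determines $I$, as the set of those $e$ for which $x_e$ has
exponent at least $a_e$. By \eqref{eq:split}, the generating function of $\G$
is $h(M_a)$.

Dividing by a variable lowers $w$ or some $k_e$, except when we divide by $x_e$
with $e\in I$ and $x_e\nmid w$. In that case (i) shows that the quotient is the
element of $\G$ with data $I\setminus e$, $w$ and $k_e=a_e-1$. So $\G$ is an
order ideal.

In a maximal element of $\G$, the monomial $w$ is maximal in $\G_I$ and
$k_e=a_e-1$ for all $e\in D\setminus I$. If $w\in\G_{I\cup e}$, we could
multiply by $x_e$. So (ii) gives $\deg w=a(C)-c-|I|$, and the total degree is
$a(E)-c-|D|=a(E)-d$.
\end{proof}

A matroid of rank $r$ is \emph{paving} if all sets of size less than $r$ are
independent.

\begin{theorem}\label{thm:paving}
Let $M$ be paving, and let $C$ be a spanning set that is a union of circuits.
If $a$ is constant on $C$, then $h(M_a)$ is a pure $O$-sequence.
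\end{theorem}
\begin{proof}
Each $M^I$ is paving. It has no coloops, because every element of $C$ lies in a
circuit contained in $C$.

Assume first that $a=1$ on $C$. By \cite{MNRV}, the $h$-vector of every paving
matroid is a pure $O$-sequence. So there is a pure order ideal $\G_I$ with
generating function $h(M^I)$. It has degree $r-|I|=|C|-c-|I|$, which gives
(ii). It involves at most $c+|I|$ variables, which we name as in
Lemma~\ref{lem:length}. For $e\in I$, the matroid $M^{I\setminus e}$ is paving
of rank $r-|I|+1$. Its $h$-vector therefore agrees with that of a uniform
matroid up to degree $r-|I|$. So $\G_{I\setminus e}$ contains all monomials of
degree at most $r-|I|$ in its $c+|I|-1$ variables, which gives (i).

If $a=\ell$ on $C$, replace $\G_I$ by
$\{x:\lfloor x/\ell\rfloor\in\G_I\}$, rounding each coordinate. The generating
function becomes $[\ell]_t^{\,c+|I|}\,h(M^I)(t^\ell)$, which is $h(M^I_a)$ by
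\eqref{eq:K}. The new ideal is pure of degree $\ell|C|-c-|I|$, and (i) is
preserved.
\end{proof}

In the next two theorems $C$ is a basis $B$, so $c=0$, and all lengths are
arbitrary.

\begin{theorem}\label{thm:free}
If $M$ has a basis of free elements, then $h(M_a)$ is a pure $O$-sequence for
every $a$.
\end{theorem}
\begin{proof}
Let $B=\{1,\dots,r\}$ be this basis and fix an order on $D$. If every element
of $D$ is a loop, then $h(M_a)=\prod_{e\in D}[a_e]_t$ counts the divisors of a
monomial. So assume that some element of $D$ is not a loop.

Let $I\subseteq D$ be independent of size $k$. A circuit inside $I\cup J$ with
$J\subseteq B$ meets $B$, so it has $r+1$ elements. Hence $M^I$ is the uniform
matroid $U_{r-k,r}$. Let $\G_\emptyset=\{1\}$. For $k\ge1$ use the order ideal
of \cite{CV}: order the variables $x_e$ $(e\in I)$ as in $D$, and let $\G_I$
consist of those $x\in\NN^k$ for which $B$ splits into nonempty consecutive
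intervals $P_1,\dots,P_k$ with $x_s<a(P_s)$ for all $s$.

Choosing each interval as short as possible shows that $\G_I$ is the disjoint
union of the boxes $\Bx(Y)$ with $Y\subseteq B$ and $|Y|=k$. Group the subsets
of $B$ of size at least $k$ by their first $k$ elements. Then \eqref{eq:K} and
\eqref{eq:box} show that $\G_I$ has generating function $h(M^I_a)$.

Condition (i) is clear for $k=1$. For $k\ge2$ it follows by merging an interval
with a neighbor. For $k\ge1$ the ideal $\G_I$ is pure of degree $a(B)-k$, and
$\G_\emptyset\subseteq\G_{\{e\}}$ for any nonloop $e\in D$. This gives (ii).
\end{proof}

Every matroid of rank $r$ acquires such a basis after $r$ free extensions.

A basis $B$ is a \emph{frame} of $M$ if every element is spanned by at most two
elements of $B$. The matroids with a frame are the frame matroids of biased
graphs with a half-edge at every vertex \cite{Za}. They include the graphic
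matroids of cones and all Dowling geometries. The trees in the next proof play
the role of Kook's edge-rooted forests \cite{Ko}.

\begin{theorem}\label{thm:frame}
If $M$ has a frame, then $h(M_a)$ is a pure $O$-sequence for every $a$.
\end{theorem}
\begin{proof}
Deleting coloops changes neither the hypothesis nor $h(M_a)$, so assume there
are none. Form a graph with vertex set $B$. Each nonloop $e\in D$ is an edge
that joins the elements of $B$ in its fundamental circuit. It is a cycle of
length one if there is only one such element. Fix a cyclic orientation of every
cycle of this graph.

Let $I\subseteq D$ be independent. Then $M^I$ is a direct sum over the
components $K$ of the graph $(B,I)$. A component has at most as many edges as
vertices, so it is a tree or has exactly one cycle. In the second case its
vertices are loops of $M^I$. If $K$ is a tree, its edges together with any one
vertex span all its vertices. Its vertices then form a loopless matroid of rank
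one in $M^I$.

We let $\G_I$ be the product of the following order ideals $\G_K$, in the
variables $x_e$ indexed by the edges of $K$. For a positive vector $b$ write
$\langle b\rangle=\{x:x_e<b_e\text{ for all }e\}$.

If $K$ has a cycle, give the cycle its fixed orientation and direct the other
edges away from it. Each vertex is the head of exactly one edge. Let $b_e$ be
the length of the head of $e$, and put $\G_K=\langle b\rangle$. Its generating
function is $\prod_{v\in K}[a_v]_t$, as required.

Let $K$ be a tree. For a vertex $v$, let $b^v_e$ be the length of the end of
$e$ farther from $v$. For an edge $f=vw$, let $b^f_f=a_v+a_w$, and for $e\ne f$
let $b^f_e$ be the length of the end of $e$ farther from $f$. Put
$\G_K=\bigcup_f\langle b^f\rangle$, or $\G_K=\{1\}$ if $K$ is a single vertex.
Taking $f$ incident with $v$ shows that
\begin{equation}\label{eq:root}
\langle b^v\rangle\subseteq\G_K\qquad\text{for every vertex $v$ of $K$.}
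\end{equation}
Suppose that $v$ is a leaf with edge $e=vw$, and let $K'=K-v$. By
\eqref{eq:root} for $K'$, the ideal $\G_K$ is the disjoint union of
\[
\{0\le x_e<a_v\}\times\G_{K'}\qquad\text{and}\qquad
\{a_v\le x_e<a_v+a_w\}\times\langle b^w\rangle,
\]
where $b^w$ refers to $K'$. So the generating functions satisfy
\[
F_K=[a_v]_t\,F_{K'}+t^{a_v}\prod_{u\in K'}[a_u]_t .
\]
By \eqref{eq:K}, the $h$-polynomials of the corresponding series extensions of
rank-one matroids satisfy the same recursion, with the same initial value $1$.
Thus $\G_I$ has generating function $h(M^I_a)$.

To check (i), remove an edge $e$ from a component $K$, and restrict one of the
vectors defining $\G_K$ to the remaining edges. On each component of $K-e$ the
restriction is either one of the defining vectors of that component or a vector
$b^v$. For example, if $e$ lies on the cycle, we get $b^v$ with $v$ the head of
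$e$. So (i) follows from \eqref{eq:root}.

Finally we check (ii). If $K$ has an edge, then the entries of each defining
vector of $\G_K$ add up to the total length of the vertices of $K$. So $\G_I$
is pure of degree $a(B)-|I|$ unless some vertex $v$ is isolated. In that case
choose an edge $e$ at $v$, which exists because $v$ is not a coloop. The set
$I\cup e$ is independent, since $B\setminus v$ spans $I$ but not $e$. Adding
$e$ attaches the leaf $v$ to another component, or creates a cycle of length
one. Every defining vector for $I$ then extends to one for $I\cup e$. Hence
$\G_I\subseteq\G_{I\cup e}$.
\end{proof}

\section{The search for counterexamples}\label{sec:search}
For the matroids of Theorems~\ref{thm:free} and~\ref{thm:frame}, and of cases
(A) and (B) of Theorem~\ref{thm:sparse}, no choice of lengths gives a
counterexample. For any other matroid the same question can be settled by a
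finite computation. We use that Presburger arithmetic, the first-order theory
of $(\NN,+,<)$, is decidable, and that its definable sets are effectively
semilinear \cite{GiS}.

\begin{theorem}\label{thm:decide}
\leavevmode
\begin{itemize}
\item[(i)] For every matroid $M$, the set of $a\in\ZZ_{>0}^E$ for which
$h(M_a)$ is a pure $O$-sequence is semilinear and can be computed from $M$.
\item[(ii)] There is an algorithm which, given $\tau$, decides whether
Stanley's conjecture holds for all matroids of type at most $\tau$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) We may delete coloops. The coefficient of $t^{a(E)}$ in \eqref{eq:K} does
not depend on $a$. So $h(M_a)$ has degree $a(E)-d$, and its leading coefficient
is the type $\mu$ of $M$. Its linear coefficient is at most $d$. Hence $h(M_a)$
is a pure $O$-sequence if and only if there are
$b^1,\dots,b^\mu\in\ZZ_{>0}^d$, each with coordinate sum $a(E)$, such that
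$\langle b^1\rangle\cup\dots\cup\langle b^\mu\rangle$ has generating function
$h(M_a)$. By inclusion--exclusion, the last condition reads
\[
\sum_{\emptyset\ne S\subseteq\{1,\dots,\mu\}}(-1)^{|S|+1}
\prod_{i=1}^d\bigl(1-t^{\min_{k\in S}b^k_i}\bigr)
=\sum_{I}t^{a(I)}\prod_{e\notin I}(1-t^{a_e}).
\]
After expansion, each side is a signed sum of a fixed number of powers of $t$.
The exponents are Presburger-definable functions of $a$ and the $b^k$. The
identity holds if and only if the terms can be matched and cancelled according
to one of finitely many patterns of equal exponents. This is a Presburger
condition, and it remains one after quantifying over the $b^k$.

(ii) Types and $h$-polynomials are multiplicative on direct sums, and a product
of pure order ideals is pure. So it suffices to treat connected matroids other
than a coloop. Such a matroid is a series extension of $N^*$, where $N$ is
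simple and connected. If $N$ has rank $d$ and $n$ elements, the type is
$\mu=T_N(1,0)$, where $T_N$ is the Tutte polynomial, and $\mu\ge n-d+1$ by
\cite[Remark 4.4]{CV}.

We also have $T_N(1,0)\ge d$ for every connected loopless $N$ of rank $d$. This
is clear for one element. Otherwise
$T_N(1,0)=T_{N\setminus e}(1,0)+T_{N/e}(1,0)$, the first term is positive, and
one of $N\setminus e$ and $N/e$ is connected \cite[Theorem 4.3.1]{Ox}. The
claim follows by induction.

Thus $\mu\le\tau$ implies $n\le2\tau-1$. This leaves finitely many matroids
$N$, and we apply (i) to the dual of each.
\end{proof}

The procedure is far too slow to be run as stated. It does show that the
unbounded rank in the type-five theorem of \cite{CKV} is no obstacle in
principle: every connected matroid of type at most $\tau$ is a series extension
of a matroid on at most $2\tau-1$ elements, and its lengths can be eliminated.

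\end{document}
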